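# Angular Momentum of N Indistinguishable Particles: Which Lifts Give J = L + S

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the configuration space approach, angular momentum is defined by lifting the rotation group to a vector bundle over the space of $N$ indistinguishable particles. We compare all such lifts, of arbitrary rank, with the usual operators $L+S$, allowing the addition of ordinary spin multiplets. Every lift gives $L+S$ in this sense if and only if $N\le 11$. Lifts are determined by their traces at symmetric configurations if and only if $N\le5$. For every $N$ the two obstruction groups are finite, and we find exactly which primes divide their orders. One consequence is that, for three particles of half-integer spin, the Bose and Fermi lifts are stably equivalent.

## 1. Introduction

Since the work of Laidlaw and DeWitt [1] and of Leinaas and Myrheim [2], identical particles have often been described by sections of a vector bundle over the unordered configuration space $Q_N$. Rotations act on such sections only after their action on $Q_N$ has been lifted to the bundle. Reyes-Lega and Benavides [3, 4] obtained a lift for two spinless particles from Isham's quantization scheme [5]. They showed that its generators are intertwined with orbital angular momentum, $J_i\circ\Phi=\Phi\circ L_i$, and they proposed that spin for $N$ particles should be defined through a lift.

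This proposal raises two questions. Does every lift lead back to the usual operators $L+S$? And which data distinguish one lift from another?

Work on spin and statistics has concentrated on flat bundles. These include the bundles of Berry and Robbins [6, 7] and of Harrison and Robbins [8], and the projective modules that Reyes-Lega [9] constructed for general $N$. The closest result we know about arbitrary lifts is due to Atiyah [10] and concerns distinguishable particles. He showed that the circle-equivariant K-theory of the ordered configuration space is a free module of rank $N!$. He also noted that his argument requires the absence of non-trivial finite isotropy groups. Indistinguishability creates such groups, since a rotation can permute the vertices of a regular polygon. Without the rotation action, the K-theory of Euclidean configuration spaces has been studied through loop spaces by Langsetmo [11] and by Brantner, Hahn and Knudsen [12].

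Here we answer both questions, up to stable equivalence, for all $N$ and all ranks. The first answer changes at twelve particles and the second at six.

Section 2 sets up the problem and states the theorem. Section 3 reduces it to configurations made of polygons, and Section 4 contains the proof. Section 5 relates the result to the earlier approaches, and Section 6 concludes. A non-equivariant calculation is carried out in the appendix.

## 2. Remarks on Lifts and Angular Momentum

Let $G=SU(2)$, let $\widetilde Q_N$ be the space of $N$ distinct ordered points of $\mathbb R^3$, and put $Q_N=\widetilde Q_N/S_N$. A *lift* is a Hermitian vector bundle $E\to Q_N$ of finite rank, together with a fibrewise unitary action $l^\uparrow$ of $G$ covering the rotations. Its angular momentum operators $J^E_i$ are the self-adjoint generators of

$$(U(g)\Psi)(q)=l_g^\uparrow\Psi(g^{-1}q).$$

An isomorphism of lifts can be made unitary by polar decomposition. It then gives a unitary map of Hilbert spaces that intertwines both the angular momenta and the multiplication operators.

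A finite-dimensional unitary representation $V$ of $G\times S_N$ defines the *standard* lift

$$E_V=(\widetilde Q_N\times V)/S_N .$$

Its sections are the $S_N$-equivariant $V$-valued wave functions. On them $J_i=L_i+S_i$, where the $S_i$ are the constant spin matrices of $V$.

Already for $N=2$, not every lift is standard. The complexified tangent bundle of $\mathbb RP^2\simeq Q_2$ has helicities $\pm1$, and these are not the weights of a representation of $G$. However, adding the fermionic line bundle turns it into the product bundle of spin one. We therefore use the following notions.

* Two lifts $E,E'$ are *stably equivalent* if $E\oplus E_V\cong E'\oplus E_V$ for some $V$.
* A lift $E$ is *stably standard* if $E\oplus E_{V'}\cong E_V$ for some $V,V'$. In that case there is a unitary $\Phi$, commuting with the functions on $Q_N$, such that
$$\big(J_i^E\oplus(L_i+S_i')\big)\circ\Phi=\Phi\circ(L_i+S_i).\tag{1}$$
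* The *character* of $E$ is the function $\chi_E(g,q)=\operatorname{tr}(l^\uparrow_g|E_q)$, defined on pairs with $gq=q$.

The configuration spaces in this paper are semialgebraic and have the equivariant homotopy type of finite complexes [13]. Every lift is therefore a summand of a product lift, and stable equivalence is equality in $K_G^0(Q_N)$ [14]. Write $R(\Gamma)$ for the representation ring of a group $\Gamma$, and define

$$\mathcal T_N=\{x\in K^0_G(Q_N):\chi_x=0\},\qquad 
\mathcal X_N=\operatorname{coker}\big(R(G\times S_N)\to K_G^0(Q_N)\big).$$

Thus $\mathcal T_N$ measures the failure of characters to classify lifts. A lift is stably standard exactly when its class in $\mathcal X_N$ vanishes.

**Theorem.** *Put $N_2=6$, and $N_p=2p$ for odd primes $p$. For every $N\geq 1$:*

*(a) The groups $\mathcal T_N$ and $\mathcal X_N$ are finite.*

*(b) A prime $p$ divides $|\mathcal T_N|$ if and only if $N\ge N_p$.*

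*(c) A prime $p$ divides $|\mathcal X_N|$ if and only if $N\ge 2N_p$.*

*In particular, every lift satisfies (1) if and only if $N\le11$. Characters classify lifts up to stable equivalence if and only if $N\le5$. For every $N$, both statements become true when each lift is replaced by a suitable fixed number of copies of itself.*

## 3. Localization at Symmetric Configurations

### 3.1. Reduction to rotations about an axis

Let $T\subset G$ be the diagonal torus, with $R(T)=\mathbb Z[t^{\pm1}]$. The circle $\mathbb T=T/\{\pm1\}$ is the group of rotations about the vertical axis. Put

$$z=t^2,\qquad \Lambda=R(\mathbb T)=\mathbb Z[z^{\pm1}],\qquad M^*=K^*_{\mathbb T}(Q_N).$$

The projective bundle theorem [14] gives $K_T^0(Q_N)=R(T)\otimes_{R(G)}K^0_G(Q_N)$, and $R(T)$ is free of rank two over $R(G)$. Decomposing bundles under $-1\in T$ also gives $K^0_T(Q_N)=M^0\oplus tM^0$. Both descriptions respect standard classes and characters.

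Hence $\mathcal T_N^{\oplus2}\cong\mathcal T^{\oplus2}$ and $\mathcal X_N^{\oplus2}\cong\mathcal X^{\oplus2}$ as abelian groups. Here $\mathcal T\subset M^0$ is the kernel of the character map, and $\mathcal X$ is the cokernel of $R(\mathbb T\times S_N)\to M^0$. It is enough to prove the theorem for these two finitely generated $\Lambda$-modules.

### 3.2. Polygon configurations

Let $\mathfrak p\subset\Lambda$ be a prime ideal, and let $\zeta$ be the image of $z$ in its residue field. The module $\Lambda/(z^n-1)$ vanishes at $\mathfrak p$ unless $\zeta^n=1$. This gives Segal's localization theorem [14] in the following form. After localizing at $\mathfrak p$, one may replace a finite $\mathbb T$-complex by its $\mu_m$-fixed set if $\zeta$ has order $m$, and by its $\mathbb T$-fixed set if $\zeta$ has infinite order. Here $\mu_m\subset\mathbb T$ is the subgroup of order $m$.

The $\mathbb T$-fixed set of $Q_N$ consists of the configurations on the axis, and it is contractible. For $m\ge2$, a $\mu_m$-fixed configuration consists of $b$ regular $m$-gons around the axis and $N-mb$ points on the axis. Call the space of these configurations $Y_{m,b}$.

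Let $A$ be $\mathbb R^3$ with the axis removed, and let $X_b$ be the unordered configuration space of $b$ points of $A$. Multiplying the azimuth by $m$ identifies $A/\mu_m$ with $A$. Thus $Y_{m,b}\simeq X_b$, with the circle acting through $w=z^m$.

Write $C_b^*=K^*_{\mathbb T}(X_b)$, regarded as a module over $\mathbb Z[w^{\pm1}]$. Then

$$M^*_{\mathfrak p}\cong\bigoplus_{0\le b\le N/m}\Lambda_{\mathfrak p}\otimes_{\mathbb Z[w^{\pm1}]}C_b^*\qquad(m\ge2).\tag{2}$$

Explicitly, decompose $E|_{Y_{m,b}}=\bigoplus_{l=0}^{m-1}z^lE_l$, with $\mu_m$ acting trivially on each $E_l$. The $b$-th component of $[E]$ is $\sum_l z^l\otimes[E_l]$.

### 3.3. Three tools

The first tool is the Gysin sequence of a finite $\mathbb T$-complex $X$:

$$\cdots\to K^*_{\mathbb T}(X)\xrightarrow{z-1}K^*_{\mathbb T}(X)\to K^*(X)\to K^{*+1}_{\mathbb T}(X)\to\cdots.\tag{3}$$

Up to sign, the composite $K^1(X)\to K^0_{\mathbb T}(X)\to K^0(X)$ is the *circle operator* $\Delta$. This operator pulls a class back along the action $\mathbb T\times X\to X$ and integrates over $\mathbb T$. We use the same symbol for the corresponding operators in homology and cohomology.

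Sequence (3) gives a rational criterion:

> (R) An equivariant map that is a rational homology equivalence on $\mu_m$-fixed sets induces an isomorphism of $K^*_{\mathbb T}$ localized at the $m$-th cyclotomic polynomial.

Indeed, pass to the fixed sets and to the circle $\mathbb T/\mu_m$. By (3), $w-1$ acts surjectively on the rational relative K-groups. Nakayama's lemma shows that these groups vanish at $(w-1)$.

The second tool concerns flat bundles.

**Lemma 1.** *Let $\widetilde X\to X$ be a principal $\Gamma$-covering of a finite complex, with $\Gamma$ finite. A virtual character of $\Gamma$ that vanishes on elements of $p$-power order defines the zero class in $K^0(X)_{(p)}$.*

*Proof.* The class vanishes on $\widetilde X/P$, where $P$ is a Sylow $p$-subgroup. Pullback followed by transfer is multiplication by a bundle of rank $[\Gamma:P]$. This bundle is a unit in $K^0(X)_{(p)}$. ∎

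The third tool is proved in the appendix.

**Proposition 1.** *For every $n$, one has $K^1(Q_n)=0$, and $R(S_n)\to K^0(Q_n)$ is surjective.*

## 4. Lifts over the Configuration Space of N Indistinguishable Particles

### 4.1. Configurations off the axis

Fix a half-plane $H\subset A$ bounded by the axis. The inclusions $\mathbb R^3\cong A\setminus H\subset A\subset\mathbb R^3$ give maps

$$Q_b\xrightarrow{\ i\ }X_b\xrightarrow{\ j\ }Q_b .$$

The map $j$ is equivariant, and $ji\simeq\mathrm{id}$.

Following [15], filter $X_b$ by the open sets of configurations with at most $n$ points on $H$. The first of these sets is $i(Q_b)$. The successive homotopy cofibres are

$$D_n\wedge (Q_{b-n})_+,\qquad 1\le n\le b,\tag{4}$$

where $D_n$ is the Thom space of the real permutation bundle over the unordered configurations of $n$ points in $H\cong\mathbb R^2$. Let $\pi:X_b\to D_b$ be the map to the last cofibre.

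Stacking configurations vertically defines products on the families $Q_n$, $X_n$ and $D_n$, and these products are respected by $j$ and $\pi$. We use the following parts of Cohen's calculations [16, Chapter III]. The symbol $\beta$ denotes the Bockstein.

* **(C1)** Each $Q_n$ is rationally acyclic. Its reduced mod $p$ homology vanishes for $n<p$, and for all $n$ it vanishes below degree $2p-3$. For $p\le n<2p$ it has a basis $u$, $v=\beta u$, of degrees $2p-2$ and $2p-3$. These classes inject into $H_*(BS_n;\mathbb F_p)$.
* **(C2)** One has $D_1\simeq S^1$, and $D_n$ is rationally acyclic for $n\ge2$. The algebra $\bigoplus_n\widetilde H_*(D_n;\mathbb F_p)=H_*(\Omega^2S^3;\mathbb F_p)$ has a basis of monomials in classes $x_k$ ($k\ge0$, exponent at most one) and $y_k=\beta x_k$ ($k\ge1$). Both $x_k$ and $y_k$ have weight $n=p^k$, and their degrees are $2p^k-1$ and $2p^k-2$. For $p=2$ one has $y_k=x_{k-1}^2$.
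* **(C3)** The homology suspension $H_*(Q_p;\mathbb F_p)\to\widetilde H_{*+1}(D_p;\mathbb F_p)$ sends $u$ and $v$ to non-zero multiples of $x_1$ and $y_1$. This is the compatibility of suspension with the Dyer–Lashof operations.

Geometrically, the suspension in (C3) is induced by moving a configuration once across the plane $H$. It is therefore equal to $\pi_*\Delta i_*$.

**Lemma 2.** *For $b\ge1$, one has $C_b^0=\mathbb Z[w^{\pm1}]/(w^b-1)\oplus T_b$, where $T_b$ is a torsion abelian group.*

*Proof.* The sum of the azimuths defines an equivariant map $X_b\to\mathbb T/\mu_b$. The orbit of a regular $b$-gon gives an equivariant section, and hence the splitting. By (4), (C1) and (C2), the map is a rational homology equivalence.

If $m\mid b$, the $\mu_m$-fixed set of $X_b$ is $X_{b/m}$, and the induced map of fixed sets is again a rational homology equivalence. If $m\nmid b$, both fixed sets are empty. Neither space has $\mathbb T$-fixed points. By (R), the map induces a rational isomorphism on $K^*_{\mathbb T}$. ∎

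Let $\mathfrak n=(p,w-1)$. Forgetting the circle action and pulling back along $i$ gives a map

$$r_b:C_b^0/\mathfrak nC_b^0\longrightarrow K^0(Q_b)/p .$$

**Lemma 3.** *The map $r_b$ is surjective for all $b$, and bijective for $b<2p$.*

*Proof.* Bundles associated with representations of $S_b$ are equivariant, so surjectivity follows from Proposition 1. In the rest of the proof, all groups are localized at $p$.

Suppose first that $b\le p$. The only non-trivial cofibres in (4) are $S^1$ and, when $b=p$, the space $D_p$. Their reduced integral cohomology lies in degrees $1$ and $2p-1$. Hence $K^0(X_b,Q_b)=0$, and $i^*$ is injective on $K^0(X_b)$. By (3), $C_b^0/(w-1)$ injects into $K^0(X_b)$. The map $C_b^0/(w-1)\to K^0(Q_b)$ is therefore bijective, and so is its reduction $r_b$.

Now suppose that $p<b<2p$. Only $n=0,1,p,p+1$ contribute to the filtration, where $n=0$ denotes its first term. Their contributions to integral cohomology are as follows.

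| $n$ | contribution |
|---|---|
| $0$ | $\mathbb Z_{(p)}$ in degree $0$, and $\mathbb Z/p$ in degree $2p-2$ |
| $1$ | $\mathbb Z_{(p)}$ in degree $1$, and $\mathbb Z/p$ in degree $2p-1$ |
| $p$ | $\mathbb Z/p$ in degree $2p-1$ |
| $p+1$ | $\mathbb Z/p$ in degree $2p$ |

Let $Z$ be the fibre of $X_b\to\mathbb T/\mu_b$. Then $X_b=\mathbb T\times_{\mu_b}Z$ and $X_b/\mathbb T=Z/\mu_b$. Since $p\nmid b$, the Wang sequence gives

$$H^n(X_b)\cong H^n(X_b/\mathbb T)\oplus H^{n-1}(X_b/\mathbb T).$$

The cohomology of $X_b$ vanishes above degree $2p$, so that of $X_b/\mathbb T$ vanishes in degrees $\ge2p$. The table then shows that the reduced even cohomology of $X_b/\mathbb T$ has order at most $p$. Thus $K^0(X_b/\mathbb T)$ is generated by two elements.

Every isotropy group in $X_b$ is some $\mu_d$ with $p\nmid d$, and $R(\mu_d)_{\mathfrak n}=\mathbb Z_{(p)}$. Induction over equivariant cells gives $(C_b^0)_{\mathfrak n}\cong K^0(X_b/\mathbb T)$. The source of $r_b$ therefore has dimension at most two. Its target has dimension two, because $K^0(Q_b)=\mathbb Z_{(p)}\oplus\mathbb Z/p$ by (C1). Hence the surjection $r_b$ is bijective. ∎

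The next lemma is the source of the non-standard lifts.

**Lemma 4.** *The image of $C^0_{2p}$ in $K^0(X_{2p})_{(p)}$ is not contained in $j^*K^0(Q_{2p})_{(p)}$.*

*Proof.* Put $X=X_{2p}$ and localize at $p$. By (3), it suffices to find $x\in K^1(X)$ such that $\Delta x\notin j^*K^0(Q_{2p})$.

*A test cycle.* Regard $u$ and $v$ as classes in $H_*(X_p;\mathbb F_p)$ by means of $i$, and put

$$c=u\cdot\Delta v\in H_{4p-4}(X;\mathbb F_p).$$

In $Q_p$, the class $\Delta v$ is a multiple of $u$. Since $\beta\Delta v=-\Delta\beta v=0$ and $\beta u\ne0$, this multiple is zero. Consequently $j_*c=0$.

Stacking is equivariant, so $\Delta$ is a derivation. Also $\Delta^2=0$ in homology. Hence $\Delta c=\Delta u\cdot\Delta v$, and (C3) gives

$$j_*c=0,\qquad \pi_*\Delta c=\lambda\,x_1y_1\quad\text{with }\lambda\in\mathbb F_p^\times .\tag{5}$$

*A K-theory class.* By (C2), the reduced homology of $D_{2p}$ has basis $y_1^2$, $x_1y_1$, together with $y_2$, $x_2$ when $p=2$. Moreover $\beta(x_1y_1)=y_1^2$.

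Let $\xi\in H^{4p-3}(D_{2p};\mathbb Z_{(p)})$ be the integral Bockstein of the class dual to $y_1^2$. Then $\langle\xi,x_1y_1\rangle\ne0$ modulo $p$. The cohomology of $D_{2p}$ vanishes in degrees $\ge4p$, so $\xi$ is a permanent cycle in the Atiyah–Hirzebruch spectral sequence. Choose a class in $K^1(D_{2p})$ with leading term $\xi$, and let $x$ be its pullback under $\pi$.

The operator $\Delta$ is induced by a stable map $S^1\wedge X_+\to X_+$. Therefore $\Delta x$ has filtration at least $4p-4$, and its term in that degree is represented by $\Delta\pi^*\xi$.

*This term has no indeterminacy.* The $p$-local differentials have length $1+2n(p-1)$ with $n\geq1$. A differential into $H^{4p-4}(X)$ must therefore start in $H^{2p-3}(X)$.

For $p=2$, the classes in $H^1(X)$ come from maps to the circle and are permanent cycles. For odd $p$, (4), (C1) and (C2) give $H_{2p-4}(X;\mathbb F_p)=0$. Since $X$ has the rational homology of a circle, it follows that $H^{2p-3}(X;\mathbb Z_{(p)})=0$. In both cases no differential hits $H^{4p-4}(X)$.

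*Conclusion.* Suppose that $\Delta x=j^*x'$. Then $x'=i^*\Delta x$ has filtration at least $4p-4$. Comparing terms in that degree gives $\Delta\pi^*\xi=j^*\eta$ for some $\eta\in H^{4p-4}(Q_{2p})$. Pairing with $c$ modulo $p$ gives

$$\pm\langle\xi,\pi_*\Delta c\rangle=\langle\eta,j_*c\rangle .$$

By (5), the left side is non-zero and the right side is zero. This is a contradiction. ∎

### 4.2. Finiteness of the obstructions

Consider the $\Lambda$-linear map

$$M^0\longrightarrow\Lambda\ \oplus\bigoplus_{m=2}^N\ \bigoplus_{1\le b\le N/m}\mathbb Z[e^{2\pi i/m}].\tag{6}$$

Its first component is the fibre at a configuration on the axis. Its $(m,b)$ component is the trace of the rotation by $2\pi/m$ at a point of $Y_{m,b}$.

The map (6) is an isomorphism after tensoring with $\mathbb Q$. We check this at each maximal ideal of $\mathbb Q[z^{\pm1}]$.

* If $\zeta=1$, apply (R) and (C1) to the inclusion of the configurations on the axis.
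* If $\zeta$ has order $m$ with $2\le m\le N$, apply (2) and Lemma 2.
* In all other cases, the relevant fixed set consists only of the configurations on the axis.

The components of (6) are character values, and torsion classes have zero character. Thus $\mathcal T$ is exactly the torsion subgroup of $M^0$.

The group $R(\mathbb T\times S_N)\otimes\mathbb Q$ consists of the class functions on $S_N$ with values in $\mathbb Q[z^{\pm1}]$. On such a function, (6) evaluates at the identity and at the cycle types $m^b1^{N-mb}$, substituting a primitive $m$-th root of unity for $z$ in the latter case. These conjugacy classes are distinct. The standard classes therefore span $M^0\otimes\mathbb Q$, and $\mathcal X$ is a torsion group too.

Each of $\mathcal T$ and $\mathcal X$ is finitely generated over $\Lambda$, so it is killed by a positive integer. After inverting $f=\prod_{m\le N}(z^m-1)$, localization gives $M^0[f^{-1}]=\Lambda[f^{-1}]$. Both modules are therefore also killed by a power of $f$. Hence both are finite, which proves (a).

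It remains to decide at which maximal ideals $\mathfrak m\subset\Lambda$ they vanish. Let $\kappa=\Lambda/\mathfrak m$ have characteristic $p$, and let $m$ be the order of $\zeta\in\kappa$. The orders that occur are exactly the positive integers prime to $p$.

*The case $m=1$.* By (3), $M^0/(z-1)$ injects into $K^0(Q_N)$. By Proposition 1, the standard classes generate $K^0(Q_N)$. Nakayama's lemma gives $\mathcal X_{\mathfrak m}=0$.

Since $K^1(Q_N)=0$, sequence (3) also shows that $z-1$ is injective on $M^0$. It is nilpotent on the finite module $\mathcal T_{\mathfrak m}$, so $\mathcal T_{\mathfrak m}=0$.

From now on $m\ge2$. The smallest possible value of $m$ is

$$m_p=N_p/p,$$

which equals $3$ for $p=2$ and $2$ otherwise. We have $\mathfrak m\cap\mathbb Z[w^{\pm1}]=\mathfrak n$, and $\Lambda_{\mathfrak m}$ is faithfully flat over $\mathbb Z[w^{\pm1}]_{\mathfrak n}$.

### 4.3. When characters suffice

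By (2) and Lemma 2,

$$\mathcal T_{\mathfrak m}=\bigoplus_{1\le b\le N/m}\Lambda_{\mathfrak m}\otimes_{\mathbb Z[w^{\pm1}]}T_b .$$

For $1\le b\le p$, Lemmas 2 and 3 give

$$1+\dim T_b/\mathfrak nT_b=\dim K^0(Q_b)/p .$$

By (C1), the right side is $1$ for $b<p$ and $2$ for $b=p$. Thus $(T_b)_{\mathfrak n}=0$ for $b<p$, while $(T_p)_{\mathfrak n}\ne0$.

It follows that $\mathcal T_{\mathfrak m}\ne0$ exactly when $N\ge mp$. Taking the smallest $m$ proves (b).

### 4.4. When every lift gives L + S

We show that $\mathcal X_{\mathfrak m}\neq0$ exactly when $N\ge2mp$. Taking $m=m_p$ then proves (c).

**The case $N<2mp$.** Every $b$ in (2) is less than $2p$. By Lemma 3,

$$M^0/\mathfrak mM^0\cong\bigoplus_{0\le b\le N/m}\kappa\otimes K^0(Q_b).\tag{7}$$

We must show that the standard classes span this space.

Let $V\in R(S_N)$. On $i(Q_b)\subset Y_{m,b}$, the monodromy group $S_b$ permutes the polygons rigidly. A generator of $\mu_m$ acts through the product $\sigma_b$ of their $b$ cyclic permutations.

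The $b$-th component of $[E_V]$ in (7) is thus represented by the class function $\tau\mapsto\chi_V(\sigma_b\tau)$. This function is an element of $\mathbb Z[e^{2\pi i/m}]\otimes R(S_b)$, and its coefficients are reduced to $\kappa$. By Lemma 1, only elements $\tau$ of $p$-power order matter. If such a $\tau$ has cycle type $\lambda$, then $\sigma_b\tau$ has cycle type $m\lambda\cup1^{N-mb}$, because $p\nmid m$.

Given $\alpha\in R(S_b)$, define a class function $\alpha^{(m)}$ on $S_{mb}$ as follows. On the cycle type $m\lambda$ it equals $m^{\ell(\lambda)}\alpha(\lambda)$, where $\ell(\lambda)$ is the number of parts of $\lambda$. On all other cycle types it is zero. This function is a virtual character: under the Frobenius characteristic, it is obtained from $\alpha$ by raising each variable to the $m$-th power [17, I.7–I.8]. Put

$$V_\alpha=\operatorname{Ind}_{S_{mb}\times S_{N-mb}}^{S_N}(\alpha^{(m)}\otimes1).$$

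The character of $V_\alpha$ at a permutation is the sum of the values of $\alpha^{(m)}$ on its invariant subsets of size $mb$. Subsets containing a fixed point contribute zero, since $m\geq2$. Hence the component of $V_\alpha$ in (7) with index $b'<b$ vanishes. Its component with index $b$ is represented by $\lambda\mapsto m^{\ell(\lambda)}\alpha(\lambda)$.

The function $m^{\ell(\lambda)}$ is the character of $(\mathbb C^m)^{\otimes b}$. Its rank is prime to $p$, so it defines a unit in $K^0(Q_b)/p$. By Proposition 1, the $b$-th components of the $V_\alpha$ span $\kappa\otimes K^0(Q_b)$.

Descending induction on $b$ now shows that the standard classes span (7). Nakayama's lemma gives $\mathcal X_{\mathfrak m}=0$.

**The case $N\ge2mp$.** Project (2) onto its summand $b=2p$ and forget the circle action. This gives a map

$$M^0_{\mathfrak m}\longrightarrow W\otimes K^0(X_{2p}),\qquad W=\Lambda_{\mathfrak m}/(z^m-1).\tag{8}$$

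Its image is the $W$-span of the image of $C^0_{2p}$. The ring $W$ is faithfully flat over $\mathbb Z_{(p)}$.

For a standard bundle, each eigenbundle $E_l$ on $Y_{m,2p}$ is flat. Its monodromy factors through $\mu_m^{2p}\rtimes S_{2p}$, the group that rotates and permutes the polygons.

Since $p\nmid m$, the subgroup $S_{2p}$ contains a Sylow $p$-subgroup of this group. By Lemma 1, we may replace the monodromy representation by the inflation of its restriction to $S_{2p}$. The resulting bundle is pulled back by $j$.

Thus (8) maps all standard classes into $W\otimes j^*K^0(Q_{2p})$. By Lemma 4 and faithful flatness, the image of (8) is not contained in that submodule. Hence $\mathcal X_{\mathfrak m}\ne0$, and the theorem is proved. ∎

## 5. Interpretation and Comparison with Other Approaches

### 5.1. The infinitesimal generators

The following elementary observation identifies the lifts for which no stabilization is needed.

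**Proposition 2.** *A lift is isomorphic to a standard one if and only if it preserves a flat unitary connection.*

*Proof.* The trivial connection on $\widetilde Q_N\times V$ descends to $E_V$ and is invariant. Conversely, pull an invariant flat connection back to the simply connected space $\widetilde Q_N$. Its parallel sections form a representation $V$ of $G\times S_N$, and evaluation gives $E_V\cong E$. ∎

For $N=2$ and the sign representation, this is the relation $J_i\circ\Phi=\Phi\circ L_i$ of [3]. Part (c) of the theorem needs no connection. For $N\le11$ it gives the intertwining relation (1) for every lift.

For $N\ge12$, it gives lifts that preserve no flat unitary connection, and this remains true after any standard lift is added. The lowest examples are detected on six pairs of particles related by a half-turn ($p=3$), and on four equilateral triangles around a common axis ($p=2$).

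### 5.2. Relation with the projective module approach

The section modules of the flat bundles are those studied in [9]. By Proposition 1, they generate the K-theory of $Q_N$ for every $N$ when rotations are ignored. With rotations included, the standard modules generate it exactly when $N\le11$.

**Remark.** For $N\geq12$, a lift that is not stably standard exists even on a trivial bundle. Take any lift $E$ with non-zero class in $\mathcal X_N$. By Proposition 1, its underlying class is $[E_V]-[E_{V'}]$ for representations $V,V'$ of $S_N$. By (C1), $[E_V]-\dim V$ has some finite order $d$. For large $n$, the bundle

$$E\oplus E_{V'}\oplus E_V^{\oplus(d-1)}\oplus\mathbb C^n$$

is therefore trivial, and it has the same class as $E$ in $\mathcal X_N$. The obstruction lies entirely in the action of the rotations.

### 5.3. Relation with the Berry–Robbins approach

A transported spin basis [6] defines a flat connection. The lift that rotates the components in this basis by the usual constant matrices preserves that connection. It is the standard lift $E_s^{\pm}$ associated with

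$$V=(\mathbb C^{2s+1})^{\otimes N}\otimes\varepsilon,$$

where $\varepsilon$ is the trivial character for Bose statistics ($+$) and the sign character for Fermi statistics ($-$). Both signs can be realized by transported bases [7, 8]. One may ask whether the lift at least remembers which sign was chosen.

**Corollary.** *Let $N\ge2$. The lifts $E_s^+$ and $E_s^-$ have equal characters if and only if $N$ is odd and every even integer $m$ with $2\le m<N$ divides $2s+1$. Consequently, for $N\le5$ they are stably equivalent in exactly two cases: $N=3$ with $s$ half-integral, and $N=5$ with $4\mid 2s+1$.*

*Proof.* The characters agree at $g=\pm1$ and at configurations lying on the rotation axis. Let $g\in T$ cover a rotation of order $m\ge2$, and let $\chi_s$ be the character of spin $s$. On $Y_{m,b}$, the character of $E_s^\pm$ is

$$(\pm1)^{(m-1)b}\,\chi_s(g^m)^b\,\chi_s(g)^{N-mb}.$$

Here $\chi_s(g^m)\neq0$, because $g^m=\pm1$. Also, $\chi_s(g)=0$ exactly when $m\mid2s+1$.

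The two characters can differ only for even $m$ and odd $b$. If $N$ is even, they differ at $m=N$, $b=1$. If $N$ is odd, then $N-mb>0$ for all even $m$. They then differ exactly when some even $m<N$ fails to divide $2s+1$. The last assertion follows from part (b) of the theorem. ∎

Thus the stable class of the lift does not record the statistics of three spin-$\tfrac12$ particles. Further structure, such as the flat connection, is needed to recover it.

## 6. Conclusions

Defining angular momentum by a lift agrees stably with the rule $J=L+S$ for up to eleven particles, and it is strictly more general from twelve particles on. Characters are a complete stable invariant for up to five particles. For larger $N$ they leave a finite ambiguity, whose prime factors we have determined. Both effects come from the polygon configurations, which have no rotational symmetry when the particles are distinguishable.

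The classification is a stable one. We have not classified lifts of a fixed rank, nor determined the full group structure of $\mathcal T_N$ and $\mathcal X_N$. The results do not amount to a spin-statistics theorem.

## Appendix. The K-theory of $Q_n$ without Rotations

We prove Proposition 1. It belongs to the circle of results of Langsetmo [11], and we do not count it among the new results of this paper. We include a proof because we need it at every prime and in terms of flat bundles. The method is dual to the Lie-theoretic description of configuration spaces in [18, 12].

Fix $p$, let $\mathsf K$ be $p$-complete complex K-theory, and work with $p$-complete $\mathsf K$-modules. All constructions are derived. We use three published results.

* **(A1)** For a finite group, the norm map from homotopy orbits to homotopy fixed points is an equivalence in this category [19].
* **(A2)** The free $E_\infty$-algebra $P$ on a class $x$ of degree zero and weight one has even homotopy. Weight by weight, $\pi_0P$ is the free $\delta$-ring $\mathbb Z_p\{x\}$. Its Frobenius lift is $\psi x=x^p+p\,\delta x$. Under the identification $\pi_0P_p=K^0(BS_p;\mathbb Z_p)$, the class $\psi x$ has rank zero [20, 21].
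* **(A3)** Let $\Pi_n$ be the suspended partition complex, and let $\partial_n$ be its dual. Put $\mathbb D_n=(\partial_n\wedge(S^3)^{\wedge n})_{hS_n}$. For $n>1$, this spectrum is $p$-locally trivial unless $n=p^k$. For $n=p^k$, its mod $p$ cohomology is free over the subalgebra $\mathcal A(k-1)$ of the Steenrod algebra ([22]; see [23, Theorem 6.7]).

For $k\ge2$, the freeness in (A3) makes the cohomology acyclic for the Milnor operation of degree $2p-1$. Hence $\mathbb D_n$ is $K(1)$-acyclic whenever $n\ne1,p$.

**Step 1: an algebra of cochains.** For a finite set $I$, let $F(I)$ be the space of injections $I\to\mathbb R^3$. Restriction along $F(I\sqcup I')\subset F(I)\times F(I')$ makes $I\mapsto\mathsf K^{F(I)}$ a commutative algebra in symmetric sequences.

Taking homotopy orbits and using (A1) gives a weight-graded $E_\infty$-algebra $B$ with $B_n=\mathsf K^{Q_n}$. The constant sequence $I\mapsto\mathsf K$ gives the free algebra $P$, with $P_n=\mathsf K^{BS_n}$. The natural map $P\to B$ is pullback along $Q_n\to BS_n$.

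**Step 2: its indecomposables.** Write $F(I)^c$ for the one-point compactification of $F(I)$. It is the quotient of $(S^3)^{\wedge I}$ by the fat diagonal. Atiyah duality gives

$$\mathsf K^{F(I)}\simeq\mathsf K\otimes F(I)^c\otimes(S^{-3})^{\otimes I}.$$

This equivalence is multiplicative, since restriction to open subsets corresponds to collapse maps.

The sequence $\mathcal M(I)=\Sigma^\infty(S^3)^{\wedge I}$ is a commutative algebra in right modules over the nonunital commutative operad $\mathrm{Com}$, which acts by diagonals. Its underlying algebra is free on $S^3$ in arity one. Its indecomposables are therefore $S^3$ in arity one, with the trivial module structure.

The functor $-\circ_{\mathrm{Com}}1$ is symmetric monoidal and preserves colimits, so it commutes with indecomposables. It sends $\mathcal M$ to $I\mapsto F(I)^c$, because the fat diagonal is the homotopy colimit of the partial diagonals. Also $(1\circ_{\mathrm{Com}}1)(n)=\Pi_n$ [24].

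It follows that the indecomposables of $B$ in weight $n$ are

$$\big(\mathsf K\otimes S^3\otimes\Pi_n\otimes(S^{-3})^{\otimes n}\big)_{hS_n}\simeq\mathsf K^{\Sigma^{-3}\mathbb D_n}.$$

By (A3), they vanish for $n\ne1,p$.

**Step 3: a presentation.** By (C1), $P\to B$ is an equivalence in weights below $p$. In weight $p$, both sides have even homotopy. The map

$$K^0(BS_p;\mathbb Z_p)\longrightarrow K^0(Q_p;\mathbb Z_p)=\mathbb Z_p\oplus\mathbb Z/p$$

is onto, by (C1) and the collapse of the two Atiyah–Hirzebruch spectral sequences.

The source has basis $\psi x,\delta x$, and its rank-zero part is generated by $\psi x$. The kernel is therefore generated by $\rho=p\,\psi x$.

Let $P'$ be the free algebra on a class of weight $p$, and map this class to $\rho$. A null-homotopy of $\rho$ in $B$ gives a map

$$P\otimes_{P'}\mathsf K\longrightarrow B .$$

This map is an equivalence in weights at most $p$, and neither side has indecomposables in higher weights. Induction on the weight shows that it is an equivalence.

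**Step 4: the homotopy groups.** Use Witt coordinates [25], so that

$$\mathbb Z_p\{x\}=\mathbb Z_p[\theta_0,\theta_1,\dots],\qquad \psi^nx=\sum_{k\le n}p^k\theta_k^{\,p^{n-k}} .$$

Let $\rho_0,\rho_1,\dots$ be the Witt coordinates of $\rho$. The Künneth spectral sequence for $P\otimes_{P'}\mathsf K$ starts with the Koszul homology of this sequence.

The Witt vector $(\rho_0,\rho_1,\dots)$ is $p$ times the Frobenius of $(\theta_0,\theta_1,\dots)$. Therefore

$$\rho_0\equiv0,\qquad\rho_{k+1}\equiv\theta_k^{\,p^2}\pmod p .$$

Thus $p,\rho_1,\rho_2,\dots$ is a regular sequence. Each weight is finitely generated over $\mathbb Z_p$, so $\rho_1,\rho_2,\dots$ is regular and the quotient $\overline P$ by it is torsion-free. The only possible higher Koszul homology is the kernel of $\rho_0$ on $\overline P$.

After inverting $p$, the $\rho_k$ are related to $\psi x,\psi^2x,\dots$ by an invertible triangular change of variables. They are then part of a system of polynomial generators, so this kernel vanishes rationally. Being torsion-free, it is zero.

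Hence $\pi_1B=0$, and $\pi_0P\to\pi_0B$ is onto. By Atiyah's completion theorem [26], $\pi_0P_n$ is a completion of $R(S_n)$. Since the augmentation ideal of $R(S_n)$ acts nilpotently on $K^0(Q_n)$, the image of $\pi_0P_n$ equals the image of $R(S_n)\otimes\mathbb Z_p$. This holds for every $p$, and $K^*(Q_n)$ is finitely generated. Proposition 1 follows. ∎

## References

[1] M. G. G. Laidlaw, C. M. DeWitt, Phys. Rev. D **3**, 1375 (1971).

[2] J. M. Leinaas, J. Myrheim, Nuovo Cimento **37B**, 1 (1977).

[3] A. F. Reyes-Lega, C. Benavides, *Remarks on the configuration space approach to spin-statistics*, arXiv:0911.0579.

[4] C. Benavides, A. F. Reyes-Lega, *Canonical group quantization, rotation generators and quantum indistinguishability*, arXiv:0806.2449.

[5] C. J. Isham, in *Relativity, Groups and Topology II*, ed. B. S. DeWitt, R. Stora (1984), pp. 1059–1290.

[6] M. V. Berry, J. M. Robbins, Proc. R. Soc. London A **453**, 1771 (1997).

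[7] M. V. Berry, J. M. Robbins, J. Phys. A **33**, L207 (2000).

[8] J. M. Harrison, J. M. Robbins, J. Math. Phys. **45**, 1332 (2004).

[9] A. F. Reyes-Lega, *On the geometry of quantum indistinguishability*, arXiv:1112.6300.

[10] M. F. Atiyah, *Equivariant cohomology and representations of the symmetric group*, arXiv:math/0012215, §4.

[11] L. Langsetmo, *The K-theory localization of loops on an odd sphere and applications*, Topology **32** (1993).

[12] L. Brantner, J. Hahn, B. Knudsen, *The Lubin–Tate theory of configuration spaces: I*, arXiv:1908.11321.

[13] D. H. Park, D. Y. Suh, *Linear embeddings of semialgebraic G-spaces*, Math. Z. **242** (2002).

[14] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS **34**, 129 (1968).

[15] C.-F. Bödigheimer, F. Cohen, L. Taylor, *On the homology of configuration spaces*, Topology **28**, 111 (1989).

[16] F. R. Cohen, T. J. Lada, J. P. May, *The Homology of Iterated Loop Spaces*, Lecture Notes in Math. 533 (1976).

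[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995).

[18] B. Knudsen, *Higher enveloping algebras*, Geom. Topol. **22** (2018).

[19] M. Hovey, H. Sadofsky, *Tate cohomology lowers chromatic Bousfield classes*, Proc. Amer. Math. Soc. **124** (1996).

[20] J. E. McClure, Chapter IX of *$H_\infty$ Ring Spectra and their Applications*, Lecture Notes in Math. 1176 (1986).

[21] M. J. Hopkins, *K(1)-local $E_\infty$-ring spectra*, in *Topological Modular Forms* (AMS, 2014).

[22] G. Arone, M. Mahowald, Invent. Math. **135**, 743 (1999).

[23] N. J. Kuhn, *Goodwillie towers and chromatic homotopy: an overview*, Geom. Topol. Monogr. **10**, 245 (2007).

[24] M. Ching, *Bar constructions for topological operads and the Goodwillie derivatives of the identity*, Geom. Topol. **9**, 833 (2005).

[25] A. Joyal, *δ-anneaux et vecteurs de Witt*, C. R. Math. Rep. Acad. Sci. Canada **7**, 177 (1985).

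[26] M. F. Atiyah, *Characters and cohomology of finite groups*, Publ. Math. IHÉS **9**, 23 (1961).
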